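\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\oh}{\mathcal O}
\newcommand{\fj}{\mathfrak j}
\newcommand{\bA}{\mathbb A}\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}\newcommand{\VV}{\mathbb V}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\GL}{GL}
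\DeclareMathOperator{\Fitt}{Fitt}\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Sym}{Sym}

\title[Alterations of algebraic stacks]{Alterations of algebraic stacks and resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over an algebraically closed field, de Jong's alteration theorem holds for algebraic stacks with affine diagonal if and only if these stacks admit resolutions of singularities. In that case every variety has a resolution which is equivariant for a given linear algebraic group and does not change the smooth locus. The proof contracts the smooth locus of a variety to a single point of a stack. In positive characteristic, equivariant alterations of compactifications of vector groups would already resolve all varieties.
\end{abstract}
\maketitle

\section{Introduction}

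De Jong's theorem \cite{dJ} is the standard substitute for resolution of singularities in positive characteristic: every variety receives a proper, surjective and generically finite morphism from a regular one. It also holds for actions of finite groups and for Deligne--Mumford stacks. For actions of connected groups, and hence for general algebraic stacks, it is open. It is natural to ask whether, as for varieties, this problem is easier than resolution itself. Our main result shows that it is not.

\begin{theorem}\label{T:main}
Let $k$ be an algebraically closed field. The following are equivalent.
\begin{enumerate}
\item Every integral algebraic stack of finite type over $k$ with affine diagonal admits a regular alteration.
\item Every such stack admits a resolution.
\item Let $G$ be a smooth affine algebraic group acting on an integral separated algebraic space $X$ of finite type over $k$, and let $U\subseteq X$ be a $G$-stable smooth dense open subspace. Then there is a $G$-equivariant resolution $\widetilde X\to X$ which is an isomorphism over $U$.
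\end{enumerate}
The logarithmic versions of these statements are also equivalent to each other. In these, \textup{(1)} and \textup{(2)} require that the preimage of any prescribed proper closed subset be a normal crossings divisor, and \textup{(3)} requires the same of $\widetilde X\setminus U$.
\end{theorem}

Alterations and resolutions are representable by definition; see \S\ref{S:notation}. Statement (1) gives no control over the degree or over the locus which is changed. Statement (3) includes the resolution of all varieties, the resolution of wild actions of finite groups, and the existence of a smooth compactification of every smooth variety.

In characteristic zero all three statements hold, by functorial resolution \cite[Ch.~3]{Kollar}. In positive characteristic \emph{we neither prove nor disprove them}. What we determine is the exact strength of the alteration problem for stacks.

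If one only wishes to resolve varieties, a very small class of group actions suffices. An \emph{additive variety} is a projective variety $Y$ with an action of a vector group $G=\GG_a^n$ and an open orbit identified with $G$, as in \cite{HT}. Our second theorem says that, after a modification, every projective variety is a slice of an additive variety.

\begin{theorem}\label{T:slice}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a projective variety, and let $U\subseteq X$ be the complement of an ample effective Cartier divisor. Assume that $U$ is smooth. Then there exist a projective birational morphism $X''\to X$ which is an isomorphism over $U$, an additive variety $Y\supseteq G=\GG_a^n$, and a morphism $f\colon X''\to Y$, such that $f^{-1}(G)=U$ and
\[
G\times X''\to Y,\qquad (g,x)\mapsto g\cdot f(x),
\]
is smooth.
\end{theorem}

Three tools enter the proofs:
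\begin{enumerate}
\item dilatations along the diagonal,
\item Newton's method in the form given by Tougeron, and
\item flattening by means of Grassmannians and Hilbert schemes.
\end{enumerate}
An alteration is more flexible than a modification only because it may enlarge the function field. A stack whose generic point is $\Spec k$, or $BG$ with $G$ connected, allows no such enlargement. The main step is therefore to transfer an arbitrary singularity, by a smooth morphism, to a stack of this kind. The following theorem does this.

\begin{theorem}\label{T:contract}
Let $X$ be a separated algebraic space of finite type over a noetherian scheme $S$. Let $D\subset X$ be an effective Cartier divisor such that $U=X\setminus D$ is smooth over $S$ of constant relative dimension $d$, with image $S^\circ\subseteq S$. Let $G$ be a smooth affine $S$-group scheme acting on $X$ and preserving $D$. Let $X'\to X$ be the blow-up of the Jacobian ideal $\Fitt_d(\Omega_{X/S})$.

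Then there exist an algebraic stack $\cC$ of finite type over $S$ with affine diagonal, a smooth surjective morphism
\[
[X'/G]\to\cC,
\]
and an open substack $\cC^\circ\cong BG\times_SS^\circ$ whose preimage is $[U/G]$.
\end{theorem}

For stacks with finite stabilizers, regular alterations are obtained from de Jong's theorem by first passing to a finite cover by a scheme \cite[Thm.~2.7]{EHKV}; see also \cite[Thm.~1.7]{GS}. Such covers do not exist when there are infinite stabilizers. The existence of regular alterations of stacks appears as a hypothesis in \cite{KW}. For varieties, Gabber \cite{ILO} and Temkin \cite{Temkin} control the degree of an alteration, and resolution is known up to dimension three \cite{CP}. We know of no earlier implication from the existence of alterations of stacks to resolution.

The groupoid used to prove Theorem~\ref{T:contract} has several ancestors. Dilatations go back to N\'eron's smoothening process \cite[Ch.~3]{BLR}. When $X$ is smooth and $D$ has normal crossings, groupoids obtained by dilating the diagonal occur in the ramification theory of Abbes and Saito \cite{AS,Saito}, and for curves in \cite{GLP}. Drinfeld's Newton groupoids \cite{Drinfeld} are a closely related construction for generically \'etale morphisms. The estimate in Proposition~\ref{P:smooth} is the one behind Tougeron's implicit function theorem \cite{Tougeron}. Here the construction is carried out for arbitrary singular spaces and applied to alterations.

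\subsection{Remarks on the hypotheses}

\begin{remark}
Representability is essential to our argument. If non-representable proper covers were allowed in Theorem~\ref{T:main}(1), the proof would produce a smooth stack over $X$ and not a smooth algebraic space.
\end{remark}

\begin{remark}
We use that $k$ is algebraically closed to exclude the alterations $\Spec k'\to\Spec k$. Over other bases, the argument produces a regular model after a finite extension of the base; see \S\ref{S:semistable}.
\end{remark}

\begin{remark}
No complicated stabilizers are needed. If $G$ is trivial, the stack $\cC$ has trivial stabilizers over $\cC^\circ$ and geometric stabilizers $\GG_a^d$ elsewhere (Remark~\ref{R:stabilizers}).
\end{remark}

\subsection{Generalizations}
Functorial resolution of varieties implies the statements of Theorem~\ref{T:main}, and these imply resolution of varieties. We do not know about the converses.

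\begin{question}
Do the statements of Theorem~\ref{T:main} imply the existence of resolutions which commute with all smooth morphisms? Do they follow from non-equivariant resolution?
\end{question}

\subsection{Applications}
In Section~\ref{S:applications} we prove the following implications.
\begin{enumerate}
\item Equivariant regular alterations of additive varieties would give resolutions of all varieties (\S\ref{S:additive}).
\item Equivariant smooth projective covers of additive varieties, of any dimension, would show that valuation rings are filtered colimits of smooth algebras (\S\ref{S:valuation}).
\item De Jong's semistable alteration theorem for stacks would give semistable reduction of smooth proper varieties (\S\ref{S:semistable}).
\end{enumerate}

\subsection{Leitfaden}
Section~\ref{S:groupoid} constructs the groupoid and proves Theorem~\ref{T:contract}. Theorems~\ref{T:main} and~\ref{T:slice} are deduced in Section~\ref{S:proofs}, and the applications follow in Section~\ref{S:applications}.

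\subsection{Notation}\label{S:notation}
A \emph{variety} is an integral separated scheme of finite type over a field. An \emph{alteration} of an integral noetherian algebraic stack $\cX$ is a representable, proper and surjective morphism $\cY\to\cX$, with $\cY$ integral, which is finite over a dense open substack. It is \emph{regular} if $\cY$ is regular. It is a \emph{modification} if it is an isomorphism over a dense open substack. A \emph{resolution} is a regular modification.

A closed subset of a regular stack is a \emph{normal crossings divisor} if, with its reduced structure, it is smooth-locally a strict normal crossings divisor. We allow the empty divisor. For a vector bundle $\cE$ we write $\VV(\cE)=\Spec\Sym\cE$.

\section{The groupoid of close pairs}\label{S:groupoid}

Throughout this section we use the notation of Theorem~\ref{T:contract}. The ideal $\fj=\Fitt_d(\Omega_{X/S})$ is the unit ideal on $U$. After replacing $D$ by a multiple, we may therefore assume that
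\[
\oh_X(-D)\subseteq\fj.
\]
Let $\pi\colon X'\to X$ be the blow-up of $\fj$. It is an isomorphism over $U$, and $D'=\pi^{-1}D$ is an effective Cartier divisor. A local generator of $\fj\oh_{X'}$ divides a local equation of $D'$. We fix an integer $N\ge2$.

\subsection{The universal close pair}

\begin{definition}
Let $T$ be an algebraic space over $S$. An $S$-morphism $x\colon T\to X'$ is \emph{admissible} if $x^{-1}D'$ is an effective Cartier divisor. Two admissible morphisms $x,y\colon T\to X'$ are \emph{close} if $x^{-1}D'=y^{-1}D'$ and the morphisms $\pi x$ and $\pi y$ agree on the divisor $N\cdot x^{-1}D'$.
\end{definition}

Closeness is an equivalence relation on admissible morphisms. It is preserved by the action of $G(T)$ and by flat base change on $T$. Note that the congruence is imposed in $X$, and not in $X'$.

\begin{proposition}\label{P:universal}
There is a close pair $s,t\colon R\to X'$ through which every close pair factors uniquely. The morphism $(s,t)\colon R\to X'\times_SX'$ is affine and of finite type, and
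\[
s^{-1}(U)=t^{-1}(U)=U\times_SU.
\]
\end{proposition}

\begin{proof}
Let $P=X'\times_SX$. Since $X$ is separated, the graph of $\pi$ is closed in $P$; let $I$ be its ideal. Let $P_1\to P$ be the affine morphism given locally by the algebra
\[
\oh_P[I/\tau^N]\subseteq\oh_P[1/\tau],
\]
where $\tau$ is a local equation of $D'$. Denote the two projections by $s\colon P_1\to X'$ and $q\colon P_1\to X$. By construction $s$ is admissible and $s^{-1}(U)=U\times_SX$. Moreover, $P_1$ is universal among pairs $(x\colon T\to X',\ y_0\colon T\to X)$ such that $x$ is admissible and $y_0=\pi x$ on $N\cdot x^{-1}D'$.

Work in the \'etale local ring $(\oh,\mathfrak m)$ of $P_1$ at a point of $s^{-1}D'$. Let $\delta$ generate $(\pi s)^{-1}\fj\cdot\oh$, so that $\delta$ divides $\tau$. Since $q=\pi s$ modulo $\tau^N$, we have
\[
q^{-1}\oh_X(-D)\cdot\oh+(\tau^N)=(\tau),\qquad
q^{-1}\fj\cdot\oh+(\tau^N)=(\delta).
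\]
As $N\ge2$, we have $\tau^N\in\mathfrak m\tau\subseteq\mathfrak m\delta$. Nakayama's lemma gives
\begin{equation}\label{E:nakayama}
q^{-1}\oh_X(-D)\cdot\oh=(\tau),\qquad q^{-1}\fj\cdot\oh=(\delta).
\end{equation}
Thus $q^{-1}D$ is the disjoint union of the closed subspaces $s^{-1}D'$ and $U\times_SD$. Let $R\subseteq P_1$ be the complement of $U\times_SD$. That subspace is locally principal, so $R\to P$ is affine.

By \eqref{E:nakayama}, the ideal $q^{-1}\fj\cdot\oh_R$ is invertible. Hence $q$ lifts to a morphism $t\colon R\to X'$, and $(s,t)$ is a close pair. The morphism $(s,t)$ is affine, because $R\to P$ is affine and $X'\times_SX'\to P$ is separated.

Finally, let $(x,y)$ be a close pair on $T$. Then $(x,\pi y)$ factors uniquely through $P_1$, and it lands in $R$ because $x^{-1}D'=y^{-1}D'$. The composite $T\to R\xrightarrow{t}X'$ agrees with $y$ on the schematically dense open subspace $x^{-1}(U)$, hence everywhere.
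\end{proof}

\begin{example}
Let $X=X'=\bA^1_k$ and $D=\{0\}$. Then
\[
R=\Spec k[x,v,(1+x^{N-1}v)^{-1}],\qquad s=x,\quad t=x+x^Nv.
\]
The quotient $[\bA^1/R]$ has two points: an open point $\Spec k$, and a closed point with stabilizer $\GG_a$.
\end{example}

\subsection{Smoothness}

\begin{proposition}\label{P:smooth}
The morphisms $s,t\colon R\to X'$ are smooth.
\end{proposition}

\begin{proof}
By the universal property, $R$ has an involution exchanging $s$ and $t$. Since $s^{-1}(U)=U\times_SU$, it suffices to prove that $s$ is smooth along $s^{-1}D'$. We may assume that $S=\Spec\Lambda$.

Choose an \'etale morphism $V\to X$ with
\[
V=\Spec\Lambda[z_1,\dots,z_n]/(f_1,\dots,f_m),
\]
and put $c=n-d$. On $V$, the ideal $\fj$ is generated by the $c\times c$ minors of the Jacobian matrix. We can cover $V\times_XX'$ by affine open subschemes $\Spec A$ on which $D'$ has an equation $\tau$ and one of these minors generates $\fj A$. After renumbering, this minor is $\delta=\det(\partial f_i/\partial z_j)_{i,j\le c}$. The coordinate ring of $\Spec A\times_SV$ is
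\[
B=A[u_1,\dots,u_n]/\bigl(f_1(z+u),\dots,f_m(z+u)\bigr),
\]
and the graph of $\Spec A\to V$ is defined by $(u)$.

The morphism $\Spec B\to P$ is \'etale, and $\{u=0\}$ is open and closed in the preimage of the graph of $\pi$. The formation of $P_1$ commutes with flat base change, and $s^{-1}D'$ lies over the graph of $\pi$. It is therefore enough to prove that
\[
C=B[u/\tau^N]\subseteq B[1/\tau]
\]
is smooth over $A$ along $\tau=0$.

Multiply the column $(f_i(z+u))_{i\le c}$ by the adjugate of $(\partial f_i/\partial z_j)_{i,j\le c}$. By Cramer's rule we obtain relations in $B$ of the form
\[
\delta u_i+\sum_{j>c}m_{ij}u_j+(\text{terms of degree}\ge2\text{ in }u)=0,\qquad 1\le i\le c,
\]
where each $m_{ij}$ is, up to sign, a $c\times c$ minor. In particular $\delta$ divides $m_{ij}$ in $A$. Take $u_i+\sum_{j>c}(m_{ij}/\delta)u_j$ as the new coordinate $u_i$ for $i\le c$, and multiply the relations by $\tau/\delta\in A$. They become
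\[
\tau u_i+h_i(u)=0,\qquad h_i\in(u)^2.
\]
Now set $v=u/\tau^N$ and divide by $\tau^{N+1}$. Since $\tau$ is a nonzerodivisor in $C$, we obtain relations
\[
g_i(v)=v_i+\tau^{N-1}h_i'(v)=0,\qquad h_i'\in(v)^2\subseteq A[v].
\]
Hence there is a surjection
\[
C'=A[v_1,\dots,v_n]/(g_1,\dots,g_c)\to C.
\]
By the Jacobian criterion, $C'$ is smooth over $A$ along $\tau=0$. Moreover
\begin{equation}\label{E:fibre}
C'/\tau C'=(A/\tau A)[v_{c+1},\dots,v_n].
\end{equation}
It remains to show that the kernel $K$ of $C'\to C$ vanishes along $\tau=0$.

For each $e\ge1$, the $A$-module $C'/(v)^e$ is free on the monomials of degree less than $e$ in $v_{c+1},\dots,v_n$. On the other hand,
\[
\bigl(C/(v)^e\bigr)[1/\tau]=B[1/\tau]/(u)^e
\]
is locally free of the same rank over $A[1/\tau]$, because $U$ is smooth of relative dimension $d$. So the surjection $C'/(v)^e\to C/(v)^e$ is bijective after inverting $\tau$. Its source has no $\tau$-torsion, so it is bijective. Thus
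\[
K\subseteq\bigcap_e(v)^e.
\]
By Krull's intersection theorem \cite[Thm.~8.9]{Mat}, there is an $h\in(v)$ with $(1+h)K=0$.

Let $w\in\Spec C'$ be a point where $\tau$ vanishes. By \eqref{E:fibre}, the fibre through $w$ is an affine space. The restriction of $1+h$ to this fibre takes the value $1$ at the origin, so it is a nonzerodivisor there. Since $C'$ is flat over $A$ at $w$, it follows that $1+h$ is a nonzerodivisor in $C'_w$ \cite[Thm.~22.5]{Mat}. Hence $K_w=0$.
\end{proof}

\subsection{The quotient stack}

\begin{proof}[Proof of Theorem~\ref{T:contract}]
The ideal $\fj$ is $G$-stable, so $G$ acts on $(X',D')$. Let $R_G$ be the pull-back of $R\to X'\times_SX'$ along
\[
G\times_SX'\times_SX'\to X'\times_SX',\qquad (g,x,y)\mapsto(gx,y).
\]
It is universal among triples $(g,x,y)$ for which $gx$ and $y$ are close. By Proposition~\ref{P:smooth}, the projections $x,y\colon R_G\to X'$ are smooth.

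We regard $(g,x,y)$ as an arrow from $x$ to $y$. If $gx$ is close to $y$ and $hy$ is close to $z$, then $hgx$ is close to $z$. Every iterated fibre product of $R_G$ over $X'$ is smooth over $X'$, so its projections to $X'$ are admissible. The universal property therefore defines a composition, an identity and an inverse. The groupoid axioms follow from its uniqueness statement.

Let $\cC=[X'/R_G]$. This is an algebraic stack \cite[Tag 04TK]{Stacks} of finite type over $S$. Its diagonal is affine, because $G\to S$ and $R\to X'\times_SX'$ are affine. The action groupoid of $G$ maps to $R_G$ by $(g,x)\mapsto(g,x,gx)$. Hence the smooth surjection $X'\to\cC$ factors through a smooth surjection $[X'/G]\to\cC$.

The open subspace $U$ is stable under $R_G$, and the restricted groupoid is $G\times_SU\times_SU\rightrightarrows U$. This is the pull-back of the groupoid $G_{S^\circ}\rightrightarrows S^\circ$ along the smooth surjection $U\to S^\circ$. Its quotient is therefore $BG\times_SS^\circ$.
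\end{proof}

\begin{remark}\label{R:stabilizers}
Suppose that $G$ is trivial. The two pull-backs to $R$ of a section of $\fj$ agree modulo $\tau^N$. Since $\delta$ divides $\tau$, the two pull-backs of the blow-up coordinates $j/\delta$, for $j\in\fj$, agree modulo $\tau$. So $s=t$ on $s^{-1}D'$, and the stabilizer of a geometric point of $D'$ is the whole fibre $\bA^d$ in \eqref{E:fibre}. The ratio of the two pull-backs of an equation of $D$ is $1$ modulo $\tau$, so composition adds the coordinates $v$. Thus the stabilizer is $\GG_a^d$.
\end{remark}

\begin{remark}
Passing to $\cC$ loses no blow-ups once $N$ is large. Suppose again that $G$ is trivial, and let $\mathfrak c\subseteq\oh_X$ be an ideal which is trivial on $U$. If $\mathfrak c$ contains $\oh_X(-ND)$, then its two pull-backs to $R$ coincide. So $\mathfrak c\oh_{X'}$ descends to $\cC$. If its blow-up resolves $X'$, then $\cC$ has a resolution.
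\end{remark}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:slice}}\label{S:proofs}

In this section $k$ is algebraically closed.

\subsection{Two lemmas}

\begin{lemma}\label{L:point}
Let $\cC$ be an integral algebraic stack of finite type over $k$ containing $BG$ as an open substack, where $G$ is smooth and connected. Then every alteration $\cY\to\cC$ is an isomorphism over $BG$.
\end{lemma}

\begin{proof}
The only point of $BG$ is the generic point of $\cC$, so the alteration is finite over $BG$. The preimage of $BG$ is thus $[F/G]$ for a finite $k$-scheme $F$. Since $\cY$ is reduced and $G$ is smooth, $F$ is reduced. So $F$ is a finite set of $k$-points, on which the connected group $G$ acts trivially. Since $\cY$ is irreducible, $F$ is a single point.
\end{proof}

The next lemma is a birational form of the description of quotient stacks by frame bundles \cite[Lem.~2.12]{EHKV}.

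\begin{lemma}\label{L:chow}
Let $\cX$ be an integral algebraic stack of finite type over $k$ with affine diagonal. Then there is a modification $[X/\GL_n]\to\cX$, where $X$ is an integral separated algebraic space of finite type over $k$.
\end{lemma}

\begin{proof}
Choose a smooth surjection $\rho\colon\Spec A\to\cX$. It is affine, and $\cA=\rho_*\oh$ is a flat $\oh_\cX$-algebra of finite type. Since $\cA$ is the union of its coherent subsheaves \cite[Prop.~15.4]{LMB}, it is generated as an algebra by a coherent subsheaf $\cF$ containing $\oh_\cX$.

Let $\cU\subseteq\cX$ be a dense open substack on which $\cF$ is locally free, say of rank $n$. Let $\cX'$ be the closure of $\cU$ in the Grassmannian of rank $n$ quotients of $\cF$. Then $\sigma\colon\cX'\to\cX$ is a modification. The kernel of the universal quotient $\sigma^*\cF\to\cE$ is supported outside $\cU$. As $\sigma^*\cA$ is flat over the integral stack $\cX'$, the map $\sigma^*\cF\to\sigma^*\cA$ factors through $\cE$. This gives a closed immersion
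\[
W=\Spec A\times_\cX\cX'\hookrightarrow\VV(\cE).
\]
The algebraic space $W$ is separated, being proper over $\Spec A$.

We claim that, for any scheme $T$ and any $a,b\colon T\to\cX'$, the morphism
\begin{equation}\label{E:isom}
\Isom(a,b)\to\Isom\bigl(\VV(a^*\cE),\VV(b^*\cE)\bigr)
\end{equation}
to the scheme of linear isomorphisms is a closed immersion. Working smooth-locally on $T$, we may lift $a$ to $w\colon T\to W$. Then $\Isom(a,b)$ is the preimage of the graph of $w$ under
\[
W\times_{\cX',b}T\to W\times T.
\]
So it is closed in $W\times_{\cX',b}T$, and hence in $\VV(b^*\cE)$. This closed immersion is the composite of \eqref{E:isom} with evaluation at $w$. Evaluation is separated, which proves the claim.

The claim says that the morphism $\cX'\to B\GL_n$ defined by $\cE$ has a closed immersion as its diagonal. Hence the frame bundle $X$ of $\cE$ is a separated algebraic space. It is integral, because it is a $\GL_n$-torsor over an integral stack.
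\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The implication (2)$\Rightarrow$(1) is trivial.

We prove (1)$\Rightarrow$(3). Embed $G$ in $\GL_n$ and put $X_1=(\GL_n\times X)/G$. This algebraic space is integral, as it is smoothly covered by $\GL_n\times X$. It is separated, as it is a bundle over $\GL_n/G$ with fibre $X$. Moreover $[X_1/\GL_n]=[X/G]$. A resolution of this stack which is an isomorphism over $[U/G]$ pulls back to the required resolution of $X$. We may thus assume that $G=\GL_n$.

After blowing up the reduced complement of $U$, we may also assume that $U$ is the complement of a $G$-stable effective Cartier divisor. Theorem~\ref{T:contract} now gives an equivariant modification $X'\to X$ which is an isomorphism over $U$. It also gives a smooth surjection $[X'/G]\to\cC$ under which $[U/G]$ is the preimage of an open substack $BG$. The stack $\cC$ has affine diagonal, and it is integral because $X'$ is.

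By (1), there is a regular alteration $\cY\to\cC$. By Lemma~\ref{L:point}, it is an isomorphism over $BG$. Set
\[
\widetilde X=X'\times_\cC\cY.
\]
This is an algebraic space with an action of $G$. The projection $\widetilde X\to X'$ is equivariant and proper, and it is an isomorphism over $U$. The other projection $\widetilde X\to\cY$ is smooth, so $\widetilde X$ is regular and $U$ is dense in it. Hence $\widetilde X\to X$ is the required resolution.

In the logarithmic version, we prescribe the closed subset $\cC\setminus BG$. Then $\widetilde X\setminus U$ is the preimage of a normal crossings divisor under a smooth morphism.

Finally we prove (3)$\Rightarrow$(2). By Lemma~\ref{L:chow}, we may assume that the stack is $[X/\GL_n]$ with $X$ integral and separated. We apply (3) to the smooth locus of $X$.

In the logarithmic version, we first blow up the prescribed closed subset, so that it becomes the support of a Cartier divisor $Z$. We then apply (3) to the smooth locus of $X\setminus Z$. The preimage of $Z$ is a Cartier divisor supported on a normal crossings divisor, so its support has normal crossings.
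\end{proof}

\subsection{Slices of additive varieties}
The idea is to choose $N=p$, so that the groupoid $R$ acts by translations of an ambient projective space.

\begin{proof}[Proof of Theorem~\ref{T:slice}]
Choose a very ample effective Cartier divisor $D$ with $X\setminus D=U$ and $\oh_X(-D)\subseteq\fj$. Apply Section~\ref{S:groupoid} with $S=\Spec k$, the trivial group, and $N=p$. We obtain a smooth groupoid $R\rightrightarrows X'$.

A basis $1,w_1,\dots,w_n$ of $H^0(X,\oh_X(pD))$ embeds $X$ in $\PP^n$, and the hyperplane at infinity $H$ cuts out $pD$. Identify $\PP^n\setminus H$ with $G=\GG_a^n$. The translation action of $G$ on $\PP^n$ is trivial on $H$.

\emph{Step 1: the morphism $\gamma=t^*w-s^*w\colon U\times U\to G$ extends to $R$.}
Consider a point of $s^{-1}D'$. Its images under $\pi s$ and $\pi t$ are the same point of $D$. Near that point, write $w_i=z/\tau^p$, where $z$ is regular and $\tau$ is an equation of $D$. Use the subscripts $1$ and $2$ for pull-backs along $\pi s$ and $\pi t$.

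The ratio $\tau_2/\tau_1$ is a unit, and both $z_2-z_1$ and $\tau_2-\tau_1$ are divisible by $\tau_1^p$. Since $k$ has characteristic $p$,
\[
\gamma_i=\frac{z_2-z_1}{\tau_2^p}-z_1\,\frac{(\tau_2-\tau_1)^p}{\tau_1^p\tau_2^p}.
\]
This is regular, because $p^2\ge2p$. The extension $\gamma\colon R\to G$ is additive under composition of arrows, since this holds over $U$.

\emph{Step 2: the morphism $(s,\gamma)\colon R\to X'\times G$ is a closed immersion.}
Let $Q\subseteq X'\times G$ be the schematic closure of
\[
\{(x,g)\in U\times G: g\cdot x\in U\}\cong U\times U.
\]
Then $(s,\gamma)$ factors through $Q$.

Conversely, the projection $x\colon Q\to X'$ is admissible. The morphism $y_0=g\cdot\pi x\colon Q\to\PP^n$ factors through $X$, because it does so over $U$. Since $G$ acts trivially on $H$, the morphisms $y_0$ and $\pi x$ agree on $(\pi x)^{-1}H=p\cdot x^{-1}D'$. Also $y_0^{-1}(U)=x^{-1}(U)$. By the proof of Proposition~\ref{P:universal}, the pair $(x,y_0)$ defines a morphism $Q\to R$.

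The two morphisms between $R$ and $Q$ are mutually inverse on the schematically dense open subscheme $U\times U$. Hence they are mutually inverse.

\emph{Step 3: an algebraic space containing $G$.}
By Step 2, the two morphisms
\[
R\times G\rightrightarrows X'\times G,\qquad (r,g)\mapsto(s(r),g),\quad (r,g)\mapsto(t(r),g-\gamma(r)),
\]
define a smooth equivalence relation which is closed in $(X'\times G)^2$. Its quotient is a separated algebraic space $Y_1$ of finite type, and $X'\times G\to Y_1$ is smooth and surjective.

The morphism
\[
\mu\colon X'\times G\to\PP^n,\qquad (x,g)\mapsto g\cdot\pi(x),
\]
is invariant, as can be checked over $U$. It therefore factors through $Y_1$. We have $\mu^{-1}(G)=U\times G$, and on this open subscheme the equivalence relation is $(U\times G)\times_G(U\times G)$. So $Y_1\to\PP^n$ is an isomorphism over $G$.

\emph{Step 4: flattening.}
We flatten $\mu$ equivariantly, by the method of \cite[\S5.2]{RG}. Let $\Gamma\subseteq X'\times\PP^n\times\PP^n$ be the closure of the graph of $\mu$. It is stable under the diagonal action of $G$ on the last two factors. By homogeneity, $\Gamma$ is flat over the open orbit $G$ in the last factor. This defines an equivariant morphism
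\[
G\to\Hilb(X'\times\PP^n).
\]
Let $Y$ be the closure of its graph in $\PP^n\times\Hilb(X'\times\PP^n)$. Then $Y$ is an additive variety, and $Y\to\PP^n$ is an isomorphism over $G$.

The universal family over $Y$ is flat, so it is the schematic closure of its restriction to $G$. Let $W$ be its intersection with the open subscheme $X'\times G\times Y$. Then $W$ is flat over $Y$, and it is the schematic closure of $U\times G$ in $(X'\times G)\times_{\PP^n}Y$.

Let $Y_2$ be the schematic closure of $G$ in $Y_1\times_{\PP^n}Y$. Schematic closures commute with flat base change, so
\[
W=(X'\times G)\times_{Y_1}Y_2.
\]
Thus $W\to Y_2$ is smooth and surjective, and $Y_2\to Y$ is flat.

The diagonal $Y_2\to Y_2\times_YY_2$ is a closed immersion, and it is an isomorphism over $G$. By flatness, the preimage of $G$ is schematically dense in $Y_2\times_YY_2$. So the diagonal is an isomorphism. Hence $Y_2\to Y$ is a flat monomorphism of finite type, that is, an open immersion. It follows that $W\to Y$ is smooth.

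Finally, $W\to X'\times G$ is projective and equivariant, and it is an isomorphism over $U\times G$. Let $X''$ be the fibre of $W\to G$ over $0$, and let $f\colon X''\to Y$ be the projection. The action of $G$ identifies $G\times X''$ with $W$. Under this identification, $W\to Y$ becomes $(g,x)\mapsto g\cdot f(x)$. So $X''$ and $f$ have the required properties.
\end{proof}

\section{Applications}\label{S:applications}

In \S\S\ref{S:additive}--\ref{S:valuation}, the field $k$ is algebraically closed of characteristic $p>0$. We will use the following observation. In the situation of Theorem~\ref{T:slice}, let $\widetilde Y\to Y$ be a proper equivariant morphism from a smooth $G$-variety, and let $F$ be its fibre over $0\in G$. Put $\widetilde X=X''\times_Y\widetilde Y$. The action of $G$ gives isomorphisms
\begin{equation}\label{E:pullback}
G\times\widetilde X\cong(G\times X'')\times_Y\widetilde Y,\qquad
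\widetilde X\times_XU\cong U\times F.
\end{equation}
The first shows that $\widetilde X$ is smooth, and that the preimage of $U$ is dense in it if $F\ne\emptyset$.

\subsection{Resolution from additive varieties}\label{S:additive}

\begin{corollary}
Suppose that every additive variety over $k$ has an equivariant alteration by a smooth variety. Then every variety over $k$ has a resolution, and every smooth affine variety over $k$ has a smooth compactification.
\end{corollary}

\begin{proof}
Let $(X,U)$ be as in Theorem~\ref{T:slice}, and let $\widetilde Y\to Y$ be an equivariant alteration by a smooth variety. The preimage of $G$ is $G\times F$. It is integral and $F$ is finite, so $F=\Spec k$. By \eqref{E:pullback}, the morphism $\widetilde X\to X$ is a resolution which is an isomorphism over $U$.

Every projective variety contains such an open subset $U$. The case of an arbitrary variety follows from Chow's lemma. If $U$ is a given smooth affine variety, we take for $X$ its projective closure.
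\end{proof}

\subsection{Smooth covers and valuation rings}\label{S:valuation}
For cohomological descent, a proper surjective cover by a regular stack is as useful as an alteration. Even this weaker statement has a strong consequence. Its conclusion follows from local uniformization and is known for perfect valuation rings \cite{AD}. As far as we know, it is open in general.

\begin{corollary}
Suppose that every additive variety over $k$ is the image of a smooth projective variety, of any dimension, under an equivariant morphism. Then every valuation ring containing $k$ is a filtered colimit of smooth $k$-algebras.
\end{corollary}

\begin{proof}
Let $V$ be such a valuation ring. It suffices to factor the inclusion of each finitely generated subalgebra $A\subseteq V$ through a smooth $k$-algebra \cite[Tag 07C3]{Stacks}.

Let $X$ be a projective closure of $\Spec A$, and choose $U$ as in Theorem~\ref{T:slice}. By hypothesis and \eqref{E:pullback}, there is a smooth projective scheme $\widetilde X$ over $X$ whose restriction to $U$ is $U\times F$, with $F\ne\emptyset$. A $k$-point of $F$ gives a section over $U$.

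The generic point of $\Spec V$ maps to the generic point of $X$, so it lifts to $\widetilde X$. By the valuative criterion of properness, $\Spec V\to X$ lifts to $\widetilde X$. Choose an affine open neighborhood $\Spec B$ of the image of the closed point, lying over $\Spec A$. Then $A\to V$ factors through the smooth algebra $B$.
\end{proof}

\subsection{Semistable reduction}\label{S:semistable}
Let $\oh$ be a complete discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. We call an algebraic stack over $\oh$ \emph{semistable} if it has a smooth cover by schemes which are smooth over rings of the form
\[
\oh[x_1,\dots,x_r]/(x_1\cdots x_r-\varpi).
\]
For separated schemes, the hypothesis of the next corollary holds by \cite[Thm.~6.5]{dJ}.

\begin{corollary}
Suppose that every integral algebraic stack with affine diagonal, flat and of finite type over $\oh$, has an alteration which is semistable with geometrically irreducible generic fibre over the valuation ring of some finite extension of $K$. Then every smooth, proper and geometrically integral $K$-variety has, after a finite extension of $K$, a proper semistable model in the category of algebraic spaces.
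\end{corollary}

\begin{proof}
Let $U$ be such a variety. Choose a proper flat model $X$ over $\oh$, and let $D$ be its special fibre. Theorem~\ref{T:contract}, with the trivial group, gives a smooth surjection $X'\to\cC$. Here $\cC$ is integral and flat over $\oh$, with affine diagonal and generic fibre $\Spec K$.

Let $\cY\to\cC$ be an alteration as in the hypothesis, semistable over the valuation ring $\oh'$ of a finite extension $K'/K$. Its generic fibre is finite, smooth and geometrically irreducible over $K'$, so it equals $\Spec K'$.

The algebraic space $X'\times_\cC\cY$ is proper over $\oh'$, and its generic fibre is $U_{K'}$. It is smooth over $\cY$, and is therefore semistable.
\end{proof}

\begin{thebibliography}{EHKV01}

\bibitem[AD21]{AD}
B.~Antieau and R.~Datta, \emph{Valuation rings are derived splinters}, Math. Z. \textbf{299} (2021).

\bibitem[AS11]{AS}
A.~Abbes and T.~Saito, \emph{Ramification and cleanliness}, Tohoku Math. J. \textbf{63} (2011).

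\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CP19]{CP}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019).

\bibitem[dJ96]{dJ}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[Dri20]{Drinfeld}
V.~Drinfeld, \emph{The Grinberg--Kazhdan formal arc theorem and the Newton groupoids}, Arc schemes and singularities, World Scientific, 2020.

\bibitem[EHKV01]{EHKV}
D.~Edidin, B.~Hassett, A.~Kresch, and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001).

\bibitem[GLP18]{GLP}
M.~Gualtieri, S.~Li, and B.~Pym, \emph{The Stokes groupoids}, J. Reine Angew. Math. \textbf{739} (2018).

\bibitem[GS09]{GS}
H.~Gillet and C.~Soul\'e, \emph{Motivic weight complexes for arithmetic varieties}, J. Algebra \textbf{322} (2009); arXiv:0804.4853.

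\bibitem[HT99]{HT}
B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\GG_a^n$}, Int. Math. Res. Not. (1999), no.~22.

\bibitem[ILO14]{ILO}
L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[Kol07]{Kollar}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem[KW21]{KW}
J.~Koll\'ar and J.~Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.

\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[RG71]{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

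\bibitem[Sai17]{Saito}
T.~Saito, \emph{Wild ramification and the cotangent bundle}, J. Algebraic Geom. \textbf{26} (2017).

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tem17]{Temkin}
M.~Temkin, \emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. \textbf{186} (2017).

\bibitem[Tou68]{Tougeron}
J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables. I}, Ann. Inst. Fourier \textbf{18} (1968).

\end{thebibliography}
\end{document}
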